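\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}{Assumption}

\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Pol}{\mathbb{C}\langle\theta,\theta^{\ast}\rangle}

\begin{document}

\title[The classical limit for polynomial observables]
{On the classical limit for polynomial observables: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 81Q20, 81S05; Secondary 47D08}
\keywords{Classical limit, Heisenberg equations, conservation of energy}

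\begin{abstract}
This paper gives a short proof of the theorem of Driver and Tong on the
classical limit of multi-time correlation functions of unbounded polynomial
observables. We apply Gronwall's inequality directly to the Heisenberg
equation for the fluctuations about the classical trajectory. The non-linear
terms are controlled by the moments of the energy fluctuation, which are
conserved. In contrast to the original proof, no truncated or quadratically
generated evolution has to be constructed. The argument also shows that the
constant in the error term grows at most exponentially in time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When Planck's constant $\hbar$ is small, a well localized quantum state should
follow a classical trajectory. This principle goes back to Ehrenfest
\cite{Ehrenfest}, and \cite{Robert1987,Robert2007} may serve as guides to the
mathematics which has grown out of it. Hepp \cite{Hepp} proved it for
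correlation functions of Weyl operators. He also showed that the fluctuations,
which have size $\sqrt{\hbar}$, obey the linearized equations of motion in the
limit. Driver and Tong \cite{DT} (see also \cite{Tong}) obtained the
corresponding result, with a rate, for arbitrary polynomials in position and
momentum.

Our purpose is to prove the theorem of \cite{DT} by an elementary argument
which uses none of the results of that paper. We begin with the notation needed
to state it.

\subsection{Basic Setup}

Let $\Pol$ be the algebra of polynomials in two non-commuting letters. It has
a basis of \textbf{words} $w$, whose length we denote by $|w|$, the empty word
being $1$. The conjugate linear involution $Q\mapsto Q^{\ast}$ reverses words
and exchanges $\theta$ with $\theta^{\ast}$. The \textbf{symbol} of $Q$ is
$Q^{\cl}(z):=Q(z,\bar z)$ for $z\in\mathbb{C}$.

Fix $\alpha_0\in\mathbb{C}$ and $H=H^{\ast}\in\Pol$, so that $H^{\cl}$ is real.
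Hamilton's equation is
\begin{equation}
i\dot\alpha(t)=(\partial_{\bar z}H^{\cl})(\alpha(t)),\qquad
\alpha(0)=\alpha_0. \label{e.ham}
\end{equation}
The differential of the map $\alpha_0\mapsto\alpha(t)$ is real linear, and we
write it as $z\mapsto\gamma(t)z+\delta(t)\bar z$.

On the quantum side, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to
$L^2(\mathbb{R})$, $\Sch$ is Schwartz space, and
$\langle X\rangle_f:=\langle Xf,f\rangle$. The formal adjoint of an operator
$X$ on $\Sch$ is written $X^{\dag}$, and $X^{\#}$ stands for either $X$ or
$X^{\dag}$. We abbreviate $Q(X,X^{\dag})$ to $Q(X)$. Likewise, if $P$ is a
non-commutative polynomial in $\{\theta_j,\theta_j^{\ast}\}_{j=1}^n$, then
$P(\{X_j\})$ is the result of substituting $X_j$ for $\theta_j$ and
$X_j^{\dag}$ for $\theta_j^{\ast}$.

\begin{definition}[Annihilation, Creation and Number operators]
On $\Sch$ let
\[
a:=\tfrac{1}{\sqrt2}(x+\partial_x),\qquad
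a^{\dag}=\tfrac{1}{\sqrt2}(x-\partial_x),\qquad a_\hbar:=\sqrt\hbar\,a,
\]
so that $[a_\hbar,a_\hbar^{\dag}]=\hbar$, and let
\begin{equation}
a(t):=\gamma(t)a+\delta(t)a^{\dag}. \label{e.at}
\end{equation}
The \textbf{number operator} $\Num$ is the self-adjoint closure of
$a^{\dag}a$, and $\Num_\hbar:=\hbar\Num$.
\end{definition}

\begin{definition}[Weyl Operators]
For $z=(q+ip)/\sqrt2$ with $q,p\in\mathbb{R}$, the unitary operator
$U(z)=\exp(za^{\dag}-\bar za)$ is given by
$(U(z)f)(x)=e^{ip(x-q/2)}f(x-q)$. We set $U_\hbar(z):=U(z/\sqrt\hbar)$.
\end{definition}

The explicit formula shows that $U_\hbar(z)\Sch=\Sch$ and that, on $\Sch$,
\begin{equation}
U_\hbar(z)^{\ast}a_\hbar U_\hbar(z)=z+\sqrt\hbar\,a. \label{e.weyl}
\end{equation}

\subsection{Main results}

Theorem \ref{t.main} and Corollaries \ref{c.one} and \ref{c.two} are the main
results of \cite[Section 1.2]{DT}. [They are proved in Section \ref{s.proof}.]
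The following hypothesis is in force throughout.

\begin{assumption}\label{a.1}
The polynomial $H=H^{\ast}$ has degree $d\ge2$. There are positive constants
$C$, $\{C_\beta\}_{\beta\in\mathbb{N}}$ and $\eta\le1$ such that, for
$0<\hbar<\eta$, the closure $H_\hbar$ of $H(a_\hbar)$ has these properties.
\begin{enumerate}
\item $H_\hbar$ is self-adjoint and $H_\hbar+C\ge I$.
\item If $\beta\in\mathbb{N}$ and $f\in D((H_\hbar+C)^\beta)$, then
$f\in D(\Num_\hbar^\beta)$ and
\begin{equation}
\langle\Num_\hbar^\beta f,f\rangle\le
C_\beta\langle(H_\hbar+C)^\beta f,f\rangle. \label{e.ass}
\end{equation}
\end{enumerate}
\end{assumption}

[Assumption 1 of \cite{DT} asks in addition that $H$ have real coefficients,
that $d$ be even, and that item 2 hold for all real $\beta\ge0$. We will not
use these conditions.]

\begin{notation}
For a non-constant polynomial $P$, let $p_{\min}$ be the length of the
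shortest non-empty word which occurs in $P$.
\end{notation}

\begin{theorem}[Driver and Tong]\label{t.main}
Let $H$ satisfy Assumption \ref{a.1}, let $\alpha_0\in\mathbb{C}$, and let
$\psi\in\Sch$ be a unit vector. Further let
\begin{enumerate}
\item $\alpha(t)$ solve Eq. (\ref{e.ham}) [the solution is global by
Proposition \ref{p.cl}],
\item $a(t)$ be as in Eq. (\ref{e.at}), and
\item $A_\hbar(t):=e^{itH_\hbar/\hbar}a_\hbar e^{-itH_\hbar/\hbar}$ [this
operator and its formal adjoint preserve $\Sch$ by Lemma \ref{l.heis}].
\end{enumerate}
Then for all $t_1,\dots,t_n\in\mathbb{R}$, every non-constant non-commutative
polynomial $P$ in $\{\theta_j,\theta_j^{\ast}\}_{j=1}^n$, and $0<\hbar<\eta$,
\begin{equation}
\big\langle P(\{A_\hbar(t_j)-\alpha(t_j)\})\big\rangle_{U_\hbar(\alpha_0)\psi}
=\big\langle P(\{\sqrt\hbar\,a(t_j)\})\big\rangle_\psi
+O\big(\hbar^{\frac{p_{\min}+1}{2}}\big). \label{e.main}
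\end{equation}
\end{theorem}

The proof bounds the error by $ce^{cT}\hbar^{(p_{\min}+1)/2}$, where
$T=\max_j|t_j|$ and $c$ is independent of $\hbar$ and of the times.

\begin{corollary}\label{c.one}
In the setting of Theorem \ref{t.main},
\[
\big\langle P(\{A_\hbar(t_j)\})\big\rangle_{U_\hbar(\alpha_0)\psi}
=\big\langle P(\{\alpha(t_j)+\sqrt\hbar\,a(t_j)\})\big\rangle_\psi+O(\hbar).
\]
\end{corollary}

\begin{corollary}\label{c.two}
In the setting of Theorem \ref{t.main},
\begin{align*}
\lim_{\hbar\downarrow0}
\big\langle P(\{A_\hbar(t_j)\})\big\rangle_{U_\hbar(\alpha_0)\psi}
&=P(\{\alpha(t_j)\}),\\
\lim_{\hbar\downarrow0}
\Big\langle P\Big(\Big\{\frac{A_\hbar(t_j)-\alpha(t_j)}{\sqrt\hbar}\Big\}\Big)
\Big\rangle_{U_\hbar(\alpha_0)\psi}
&=\big\langle P(\{a(t_j)\})\big\rangle_\psi.
\end{align*}
\end{corollary}

\subsection{Comparison with Driver and Tong}

The difficulty in Theorem \ref{t.main} is to bound the moments of
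$b(t)=(A_\hbar(t)-\alpha(t))/\sqrt\hbar$ uniformly in $\hbar$. When $d>2$ the
time derivative of each moment involves higher moments, so the obvious
differential inequalities do not close. Driver and Tong overcome this by
adapting a method of Rodnianski and Schlein \cite{RS}. They truncate the
generator of the fluctuation dynamics at $\Num\le\hbar^{-1}$ and estimate the
truncated evolution in a scale of Sobolev norms. They then remove the
truncation with the help of a bound which is singular in $\hbar$. Finally,
following Hepp, they construct the unitary evolution generated by the quadratic
part of the Hamiltonian and compare it with the true one.

We close the inequalities with a conservation law instead. The operator
$G=(H_\hbar-H^{\cl}(\alpha_0))/\sqrt\hbar$ commutes with the dynamics, and its
moments in the initial state are bounded uniformly in $\hbar$. Lemma
\ref{l.key} says that any polynomial in $A_\hbar(t)$ acts like a bounded
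operator, up to an error controlled by these moments. This disposes of the
surplus factors in the derivative of a moment. One application of Gronwall's
inequality now bounds the moments, and a second compares $b(t)$ with $a(t)$.
The only quantum evolution which appears is $e^{-itH_\hbar/\hbar}$.

Several ingredients are borrowed. The description of $a(t)$ by the linearized
Heisenberg equation is due to Hepp \cite{Hepp}. The preliminaries in Section
\ref{s.back} and the telescoping sum in Section \ref{s.proof} have
counterparts in \cite{DT}. Gronwall estimates for moments of fluctuations occur
in \cite{RS} and, for second moments and Lipschitz forces, in Golse and Paul
\cite{GP}. Localizing in energy to neutralize growth at infinity is a familiar
device of semiclassical analysis, usually carried out with cutoffs and
pseudo-differential calculus, see \cite{Robert1987}. What we add is the
elementary form of this device in Lemma \ref{l.key} and its use in Theorem
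\ref{t.mom}. For wave packet approximations and their expansions to all orders,
see \cite{Hagedorn,Robert2007} and, in infinite dimensions, \cite{BPPS,AMZ}.
Those expansions are built on the quadratic evolution and are not needed here.

\section{Background and Setup}\label{s.back}

Besides the spectral theorem and the basic theory of ordinary differential
equations, we use two standard facts.
\begin{enumerate}
\item The Hermite functions $\{\Omega_n\}_{n\ge0}\subset\Sch$ are an
orthonormal basis of $L^2(\mathbb{R})$ with $a\Omega_n=\sqrt n\,\Omega_{n-1}$
and $a^{\dag}\Omega_n=\sqrt{n+1}\,\Omega_{n+1}$. Moreover
$\Sch=\bigcap_kD(\Num^k)$. See \cite{Simon} or
\cite[Appendix to V.3]{ReedSimon}.
\item (Gronwall's inequality.) If $y\ge0$ is continuous on an interval
containing $s$ and $y(t)\le y_0+c\,|\int_s^ty(\tau)\,d\tau|$ there, then
$y(t)\le y_0e^{c|t-s|}$.
\end{enumerate}

\begin{notation}[Standing Notation]
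We always take $0<\hbar<\eta$, $s,t\in\mathbb{R}$ and $f,\varphi\in\Sch$, and
operator identities are meant on $\Sch$. We write
\[
A(t):=A_\hbar(t),\qquad E:=H^{\cl}(\alpha_0),\qquad
G:=\frac{H_\hbar-E}{\sqrt\hbar}.
\]
The letters $c$ and $m$ denote a finite constant and a non-negative integer
which may change at each occurrence. They may depend on $H$, on $\alpha_0$, on
the constants in Assumption \ref{a.1}, and on the polynomials and indices fixed
in a statement. They never depend on $\hbar$, on times, or on vectors. A
\textbf{bounded combination} is a linear combination with a fixed finite number
of terms and with coefficients bounded uniformly in $\hbar$ and $t$.
\end{notation}

\subsection{Classical Setup}

\begin{proposition}\label{p.cl}
The solution of Eq. (\ref{e.ham}) exists and is bounded on $\mathbb{R}$, and
$H^{\cl}(\alpha(t))=E$ for all $t$.
\end{proposition}

\begin{proof}
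Apply Eq. (\ref{e.ass}) with $\beta=1$ to the vector $U_\hbar(z)\Omega_0$, use
Eq. (\ref{e.weyl}), and let $\hbar\downarrow0$. The result is
$|z|^2\le C_1(H^{\cl}(z)+C)$, so the level sets of $H^{\cl}$ are compact. The
solution stays on one of them, because
$\frac{d}{dt}H^{\cl}(\alpha)=2\operatorname{Re}(-i|\dot\alpha|^2)=0$.
\end{proof}

In particular the functions
\[
u(t):=(\partial_{\bar z}^2H^{\cl})(\alpha(t))\quad\text{and}\quad
v(t):=(\partial_z\partial_{\bar z}H^{\cl})(\alpha(t))
\]
are bounded. Differentiating Eq. (\ref{e.ham}) in the initial point shows that
$\zeta=\gamma z+\delta\bar z$ solves $i\dot\zeta=v\zeta+u\bar\zeta$ with
$\zeta(0)=z$. Thus $i\dot\gamma=v\gamma+u\bar\delta$ and
$i\dot\delta=v\delta+u\bar\gamma$, from which
\begin{equation}
i\dot a(t)=v(t)a(t)+u(t)a^{\dag}(t),\qquad a(0)=a,\qquad
|\gamma(t)|+|\delta(t)|\le e^{c|t|}. \label{e.lin}
\end{equation}

\subsection{Quantum Mechanical Setup}

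\begin{lemma}\label{l.coer}
If $Q\in\Pol$ and $K\ge\deg Q$ is a positive integer, then
\begin{equation}
\|Q(a_\hbar)f\|\le c\big(\|f\|+\|(H_\hbar-E)^Kf\|\big). \label{e.coer}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $Q$ is a word of length $l\le K$. Then each $\Omega_n$ is an
eigenvector of the symmetric operator $Q(a_\hbar)^{\dag}Q(a_\hbar)$, with
eigenvalue at most $(\hbar n+\hbar l)^l\le c(1+(\hbar n)^{2K})$. Therefore
\[
\|Q(a_\hbar)f\|^2\le c\big(\|f\|^2+\langle\Num_\hbar^{2K}f,f\rangle\big).
\]
Now use Eq. (\ref{e.ass}) with $\beta=2K$, followed by the spectral theorem and
the inequality $(\lambda+C)^{2K}\le c(1+(\lambda-E)^{2K})$ for real $\lambda$.
\end{proof}

Let $F\in\Pol$ be obtained from $H$ by replacing each word by the sum of the
words which result from deleting one occurrence of $\theta^{\ast}$. Then
\[
[a_\hbar,H(a_\hbar)]=\hbar F(a_\hbar)\quad\text{and}\quad
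F^{\cl}=\partial_{\bar z}H^{\cl}.
\]
Let $Q\mapsto Q'$ be the derivation of $\Pol$ with $\theta'=-iF$ and
$(\theta^{\ast})'=iF^{\ast}$. Note that $Q'$ does not depend on $\hbar$. We
have
\begin{equation}
\frac i\hbar[H_\hbar,Q(a_\hbar)]=Q'(a_\hbar), \label{e.comm}
\end{equation}
since both sides obey the Leibniz rule and they agree on the two letters.

\begin{lemma}[Heisenberg's Equation]\label{l.heis}
The group $e^{-itH_\hbar/\hbar}$ preserves $\Sch$. For $Q\in\Pol$, the map
$t\mapsto Q(A(t))f\in L^2(\mathbb{R})$ is $C^1$ and
\begin{equation}
\frac d{dt}Q(A(t))f=\frac i\hbar[H_\hbar,Q(A(t))]f=Q'(A(t))f. \label{e.heis}
\end{equation}
\end{lemma}

\begin{proof}
Since $H_\hbar\Sch\subset\Sch$, Assumption \ref{a.1} gives
\[
\Sch\subset\bigcap\nolimits_kD((H_\hbar+C)^k)\subset
\bigcap\nolimits_kD(\Num^k)=\Sch,
\]
and the first intersection is invariant under the group. The path
$f_t:=e^{-itH_\hbar/\hbar}f$ is differentiable in the norm on the right side of
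Eq. (\ref{e.coer}), because $f$ and $(H_\hbar-E)^Kf$ lie in $D(H_\hbar)$. Hence
$Q(a_\hbar)f_t$ is differentiable in $L^2$, with derivative
$-\frac i\hbar Q(a_\hbar)H_\hbar f_t$. It takes values in $D(H_\hbar)$, so the
product rule applies to $Q(A(t))f=e^{itH_\hbar/\hbar}Q(a_\hbar)f_t$. Together
with Eq. (\ref{e.comm}) this gives Eq. (\ref{e.heis}). The same argument
applied to $Q'$ shows that the derivative is continuous.
\end{proof}

As $Q\mapsto Q'$ is a derivation, polynomials in $A(t)$ and $A^{\dag}(t)$ with
$C^1$ scalar coefficients may be differentiated by the Leibniz rule. [Time
derivatives of operators are always taken in $L^2$, after applying them to a
fixed vector in $\Sch$.]

\subsection{Expansions about the Classical Trajectory}

Define the \textbf{fluctuation operator}
\[
b(t):=\frac{A(t)-\alpha(t)}{\sqrt\hbar}.
\]
Let $Q_j(z:\cdot)$ be the part of $Q(z+\theta,\bar z+\theta^{\ast})$ which is
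homogeneous of degree $j$ in $\theta,\theta^{\ast}$. Its coefficients are
polynomials in $z,\bar z$, and so are bounded along $\alpha(t)$. Substituting
$A(t)=\alpha(t)+\sqrt\hbar\,b(t)$ gives
\begin{equation}
\frac{Q(A(t))-Q^{\cl}(\alpha(t))}{\sqrt\hbar}
=\sum_{j=1}^{\deg Q}\hbar^{\frac{j-1}2}Q_j(\alpha(t):b(t)). \label{e.taylor}
\end{equation}
We use this twice. First take $Q=F$. Since $i\dot A=F(A)$ and
$i\dot\alpha=F^{\cl}(\alpha)$,
\begin{equation}
i\dot b(t)=v(t)b(t)+u(t)b^{\dag}(t)
+\sum_{j=2}^{d-1}\hbar^{\frac{j-1}2}F_j(\alpha(t):b(t)). \label{e.b}
\end{equation}
Here we used $F_1=(\partial_zF^{\cl})\theta+(\partial_{\bar z}F^{\cl})
\theta^{\ast}$, which holds because terms of degree one involve no ordering.
By Lemma \ref{l.heis}, $b^{\dag}(t)$ satisfies the formal adjoint of Eq.
(\ref{e.b}). Next take $Q=H$. Since $H(A(t))=H_\hbar$ and
$H^{\cl}(\alpha(t))=E$,
\begin{equation}
G=\sum_{j=1}^{d}\hbar^{\frac{j-1}2}H_j(\alpha(t):b(t))
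\quad\text{for every }t. \label{e.G}
\end{equation}

\section{Bounds on the Quantum Fluctuations}

\begin{notation}[Moment and Energy Norms]
For integers $k,m\ge0$ let
\[
\|f\|_{k,t}:=\max_{|w|\le k}\|w(b(t))f\|\quad\text{and}\quad
[f]_m:=\max_{0\le j\le m}\|G^jf\|.
\]
\end{notation}

The norm $[f]_m$ does not involve time. By Eq. (\ref{e.G}), $G^j$ is a bounded
combination of words of length at most $jd$ in $b(s)$ and $b^{\dag}(s)$. Hence
\begin{equation}
[f]_m\le c\|f\|_{md,s}\quad\text{for every }s. \label{e.energy}
\end{equation}

\begin{lemma}[Key Estimate]\label{l.key}
For each $Q\in\Pol$ and each word $w$ there are $c$ and $m$ such that
\[
\|Q(A(t))\,w(b(t))f\|\le c\big(\|w(b(t))f\|+[f]_m\big).
\]
\end{lemma}

\begin{proof}
Conjugating Eq. (\ref{e.coer}) by the group, which commutes with $G$, gives
\begin{equation}
\|R(A(t))f\|\le c\big(\|f\|+\hbar^{K/2}\|G^Kf\|\big) \label{e.coer2}
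\end{equation}
for every $R\in\Pol$ and every positive integer $K\ge\deg R$. We claim that for
each $j\ge0$ and each $R\in\Pol$ there are $c$ and $m$ with
\begin{equation}
\|G^jR(A(t))f\|\le c[f]_m. \label{e.claim}
\end{equation}
For $j=0$ this follows from Eq. (\ref{e.coer2}). The second equality in Eq.
(\ref{e.heis}) gives
\[
G^{j+1}R(A(t))f=G^jR(A(t))\,Gf-i\sqrt\hbar\,G^jR'(A(t))f.
\]
Since $[Gf]_m\le[f]_{m+1}$, the claim for $j$, applied to $R$ and to $R'$,
implies the claim for $j+1$.

Now fix a positive integer $K\ge\max(\deg Q,|w|)$. Applying Eq.
(\ref{e.coer2}) to the vector $w(b(t))f$ yields
\[
\|Q(A(t))\,w(b(t))f\|\le
c\big(\|w(b(t))f\|+\|G^K\hbar^{K/2}w(b(t))f\|\big).
\]
The operator $\hbar^{K/2}w(b(t))=\hbar^{(K-|w|)/2}\,w(A(t)-\alpha(t))$ is a
bounded combination of words of length at most $|w|$ in $A(t)$ and
$A^{\dag}(t)$. So the last norm is at most $c[f]_m$ by Eq. (\ref{e.claim}).
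\end{proof}

\begin{theorem}[Propagation of Moments]\label{t.mom}
For each $k\ge0$ there are $c$ and $m$ such that
\[
\|f\|_{k,t}\le ce^{c|t-s|}\|f\|_{m,s}.
\]
\end{theorem}

\begin{proof}
Let $|w|\le k$. By Eq. (\ref{e.b}) and the Leibniz rule,
$\frac d{dt}w(b(t))f$ is a bounded combination of vectors
\[
\hbar^{j/2}\,\tilde w(b(t))f,\qquad\text{where }0\le j\le d-2
\text{ and }|\tilde w|=|w|+j.
\]
Split each such word as $\tilde w=w_1w_2$ with $|w_1|=j$ and $|w_2|=|w|$. Then
\[
\hbar^{j/2}\,\tilde w(b(t))f=w_1(A(t)-\alpha(t))\,w_2(b(t))f.
\]
The first factor is a bounded combination of words of length at most $j$ in
$A(t)$ and $A^{\dag}(t)$. Lemma \ref{l.key} therefore gives
\[
\Big\|\frac d{dt}w(b(t))f\Big\|\le c\,y(t),\qquad\text{where }
y(t):=\|f\|_{k,t}+[f]_m.
\]
Only finitely many words occur, so one choice of $c$ and $m$ serves for all
$|w|\le k$. Integrating and taking the maximum over $w$, we find that the
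continuous function $y$ satisfies
$y(t)\le y(s)+c\,|\int_s^ty(\tau)\,d\tau|$. Thus $y(t)\le e^{c|t-s|}y(s)$, and
$y(s)\le c\|f\|_{\max(k,md),s}$ by Eq. (\ref{e.energy}).
\end{proof}

\begin{corollary}\label{c.prod}
For each $l\ge0$ there are $c$ and $m$ such that, whenever
$|s_1|,\dots,|s_l|\le T$,
\[
\|b^{\#}(s_1)\cdots b^{\#}(s_l)f\|\le ce^{cT}\|f\|_{m,0}.
\]
The meaning of $\#$ may be chosen separately in each factor.
\end{corollary}

\begin{proof}
Let $k\ge0$ and $|t|\le T$. Two applications of Theorem \ref{t.mom} give
$k_1$ and $k_2$, independent of $\hbar$ and $t$, such that
\[
\|b^{\#}(t)f\|_{k,0}\le ce^{cT}\|b^{\#}(t)f\|_{k_1,t}
\le ce^{cT}\|f\|_{k_1+1,t}\le ce^{cT}\|f\|_{k_2,0}.
\]
Use this $l$ times, starting with $k=0$ and the leftmost factor.
\end{proof}

\section{Proof of the main Theorems}\label{s.proof}

Write $U:=U_\hbar(\alpha_0)$. By Eq. (\ref{e.weyl}) we have
$b^{\#}(0)U=Ua^{\#}$, and so
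\begin{equation}
\|U\varphi\|_{m,0}=\|\varphi\|_m:=\max_{|w|\le m}\|w(a)\varphi\|.
\label{e.init}
\end{equation}
The right side is finite and does not depend on $\hbar$.

\begin{proposition}[Linearization]\label{p.lin}
There are $c$ and $m$ such that
\[
\big\|\big(b^{\#}(t)U-Ua^{\#}(t)\big)\varphi\big\|
\le ce^{cT}\sqrt\hbar\,\|\varphi\|_m\quad\text{whenever }|t|\le T.
\]
\end{proposition}

\begin{proof}
The vectors $g_1(t):=(b(t)U-Ua(t))\varphi$ and
$g_2(t):=(b^{\dag}(t)U-Ua^{\dag}(t))\varphi$ vanish at $t=0$. Subtracting Eq.
(\ref{e.lin}) from Eq. (\ref{e.b}), and likewise for their adjoints, gives
\[
i\dot g_1=vg_1+ug_2+\sqrt\hbar\,r_1,\qquad
-i\dot g_2=\bar ug_1+\bar vg_2+\sqrt\hbar\,r_2.
\]
Here $r_1(t)$ and $r_2(t)$ are bounded combinations of the vectors
$w(b(t))U\varphi$ with $|w|\le d-1$. By Theorem \ref{t.mom} and Eq.
(\ref{e.init}), their norms are at most $ce^{cT}\|\varphi\|_m$ for $|t|\le T$.
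Hence $y:=\|g_1\|+\|g_2\|$ satisfies
\[
y(t)\le ce^{cT}\sqrt\hbar\,\|\varphi\|_m
+c\,\Big|\int_0^ty(\tau)\,d\tau\Big|\quad\text{for }|t|\le T,
\]
and Gronwall's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

Let $T=\max_j|t_j|$ and consider a word of length $k\ge1$ which occurs in $P$.
Substituting $b(t_j)$ for $\theta_j$ turns it into a product $X_1\cdots X_k$,
and substituting $a(t_j)$ turns it into $Y_1\cdots Y_k$. We have
\[
X_1\cdots X_kU-UY_1\cdots Y_k
=\sum_{l=1}^kX_1\cdots X_{l-1}(X_lU-UY_l)Y_{l+1}\cdots Y_k.
\]
Apply this to $\psi$, pair with $U\psi$, and use the Cauchy--Schwarz inequality
to get
\begin{multline*}
\big|\langle X_1\cdots X_k\rangle_{U\psi}
-\langle Y_1\cdots Y_k\rangle_\psi\big|\\
\le\sum_{l=1}^k\big\|(X_lU-UY_l)Y_{l+1}\cdots Y_k\psi\big\|\,
\big\|X_{l-1}^{\dag}\cdots X_1^{\dag}U\psi\big\|.
\end{multline*}
By Eqs. (\ref{e.at}) and (\ref{e.lin}),
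$\|Y_{l+1}\cdots Y_k\psi\|_m\le ce^{cT}\|\psi\|_{m+k}$. We estimate the first
factor in each term by Proposition \ref{p.lin}, and the second by Corollary
\ref{c.prod} and Eq. (\ref{e.init}). After enlarging $m$, this gives
\begin{equation}
\big|\langle X_1\cdots X_k\rangle_{U\psi}
-\langle Y_1\cdots Y_k\rangle_\psi\big|
\le ce^{cT}\sqrt\hbar\,\|\psi\|_m^2. \label{e.word}
\end{equation}
Because $A(t_j)-\alpha(t_j)=\sqrt\hbar\,b(t_j)$, the contributions of this word
to the two expectations in Eq. (\ref{e.main}) differ by at most
$ce^{cT}\hbar^{(k+1)/2}\|\psi\|_m^2$. The constant term of $P$ contributes
equally to both. Every other word has $k\ge p_{\min}$, and $\hbar<1$, so
summing over the words of $P$ proves Eq. (\ref{e.main}).\qed

\subsection{Proof of Corollaries \ref{c.one} and \ref{c.two}}

Apply Theorem \ref{t.main} to the polynomial obtained from $P$ by the
substitutions $\theta_j\mapsto\theta_j+\alpha(t_j)$ and
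$\theta_j^{\ast}\mapsto\theta_j^{\ast}+\bar\alpha(t_j)$. It has
$p_{\min}\ge1$, and Corollary \ref{c.one} follows. Letting $\hbar\downarrow0$
there gives the first limit in Corollary \ref{c.two}. The second limit follows
from Eq. (\ref{e.word}) by linearity.\qed

\end{document}
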